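\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Trigonometric series with irrational harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabdullin proved that, for noninteger rational $\a>0$ and nonincreasing $c_k>0$, the series $\sum_kc_k\sin k^\a x$ converges uniformly on the real line only if $\sum_kc_k<\infty$. We extend this criterion, with arbitrary phases, to all noninteger $\a>0$ outside a countable set, which is empty under Schanuel's conjecture. Two further unconditional results apply inside that set. In every coset of $\Q$ the criterion holds up to a factor $(\log k)^\e$, apart from boundedly many classes modulo $1$. For every noninteger $\a>0$, uniform convergence with some choice of phases forces $c_k=o(k^{-2/3}\log^2k)$.
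\end{abstract}

\maketitle

\section{Introduction}

Let $\a>0$, and let $\{c_k\}_{k=1}^\infty$ be a sequence of positive numbers. We study the uniform convergence on $\R$ of the series
\begin{equation}\label{1.1}
\sum_{k=1}^\infty c_k\sin k^\a x
\end{equation}
and of the more general series
\begin{equation}\label{1.2}
\sum_{k=1}^\infty c_k\sin(k^\a x+\theta_k),
\end{equation}
where the phases $\theta_k$ are arbitrary real numbers. In particular, \eqref{1.2} covers sine and cosine series with arbitrary signs.

Suppose first that $\{c_k\}$ is nonincreasing. For $\a=1$ the theorem of Chaundy and Jolliffe \cite{CJ} says that \eqref{1.1} converges uniformly exactly when $c_kk\to0$. Oganesyan \cite{Og} showed that this remains true for all odd $\a$, whereas for even $\a$ the criterion is $\sum_kc_k<\infty$. For noninteger $\a$ the criterion on bounded sets is again $c_kk\to0$; see \cite{Og} for $\a<2$ and Gabdullin \cite{Gab} for the general case. On the whole line, Theorem 1.3 of \cite{Gab} gives the criterion $\sum_kc_k<\infty$ for noninteger \emph{rational} $\a$. Its proof uses the linear independence over $\Q$ of the $\a$-th powers of square-free numbers. For irrational $\a$ this independence may fail (take $\a=\log_23$), and that case was left open.

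The natural conjecture is that $\sum_kc_k<\infty$ is the criterion for every noninteger $\a>0$. We prove three theorems in this direction. In place of monotonicity we only assume that
\begin{equation}\label{1.3}
c_k\leq Ac_l,\qquad k\geq l,
\end{equation}
for some constant $A$.

\begin{theorem}\label{th1.1}
There is a countable set $\cE$ of irrational numbers with the following property. Let $\a>0$, $\a\notin\N\cup\cE$, let $\{c_k\}$ obey \eqref{1.3}, and let $\theta_k\in\R$. Then the series \eqref{1.2} converges uniformly on $\R$ if and only if $\sum_kc_k<\infty$. If Schanuel's conjecture is true, one can take $\cE=\varnothing$.
\end{theorem}

This contains Theorem 1.3 of \cite{Gab}, and it is the simplest of our results. The independence of the numbers $k^\a$ for generic $\a$ is well known, and much more is proved in \cite{BKW}. A countable exceptional set also arises for ergodic averages along $k^\a$ (see \cite{BBB}, \cite{JW}), where the case of a given irrational $\a$ is a long-standing open problem \cite{Mon}.

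Genericity says nothing about exponents such as $\sqrt2+r$ with $r\in\Q$. Our second theorem passes from $\Q$ to an arbitrary coset of $\Q$, at the price of an arbitrarily small power of the logarithm. In it the phases may depend on the exponent.

\begin{theorem}\label{th1.2}
(a) For any $\e>0$ there is $K(\e)$ with the following property. Let $\beta\in\R$, and let $\{c_k\}$ obey \eqref{1.3} and
$$\sum_kc_k(\log2k)^{-\e}=\infty.$$
Then the positive $\a\in\beta+\Q$ for which \eqref{1.2} converges uniformly on $\R$ lie in at most $K(\e)$ classes modulo $1$.

(b) For any $m\in\N$ there is $\eta=\eta(m)>0$ with the following property. Let $\a_1,\ldots,\a_m>0$, and let one of the numbers $\pm\a_1\pm\ldots\pm\a_m$ belong to $\Q\setminus\Z$. Then for at least one $\a=\a_j$ the series \eqref{1.2} with $c_k=k^{-1}(\log2k)^{-\eta}$ does not converge uniformly on $\R$.
\end{theorem}

For example, let $\sigma<1$. By part (a), the series $\sum_kk^{-1}(\log2k)^{-\sigma}\sin k^\a x$ converges uniformly on $\R$ for only finitely many $\a\in(0,1)$ of the form $\sqrt2+r$, $r\in\Q$. The bound on $\sigma$ cannot be increased, since for $\sigma>1$ the series converges absolutely. To interpret part (b), consider the exponents for which the Chaundy--Jolliffe condition $c_kk\to0$ is sufficient on $\R$. Then the additive group generated by them contains no noninteger rational number. In particular, the condition is insufficient for at least one of $\sqrt2$ and $\sqrt2+\frac12$.

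The third theorem has no exceptional exponents.

\begin{theorem}\label{th1.3}
Let $\a>0$, $\a\notin\N$, and $\theta_k\in\R$. Then for all $N\geq2$
\begin{equation}\label{1.4}
\sup_{x\in\R}\left|\sum_{k=1}^N\sin(k^\a x+\theta_k)\right|\gg_\a\frac{N^{2/3}}{\log^2N}.
\end{equation}
If $\{c_k\}$ obeys \eqref{1.3} and the series \eqref{1.2} converges uniformly on $\R$, then $c_k=o(k^{-2/3}\log^2k)$ as $k\to\infty$.
\end{theorem}

This separates every noninteger exponent from the integer ones. Indeed, for $\a\in\N$ and any $\sigma>1/2$ the series $\sum_k\pm k^{-\sigma}\sin k^\a x$ converges uniformly for almost all signs (see \cite{Kah}), while for $\a\notin\N$ and $\sigma<2/3$ no choice of signs achieves this. The proof shows that $\{1^\a,\ldots,N^\a\}$ contains a subset of size $\gg_\a N^{2/3}/\log N$ whose subset sums are distinct. The closest result known to us is due to Harrison \cite{Har}, who counts additive relations of fixed length among these numbers for irrational $\a$. Here relations of all lengths have to be excluded.

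We emphasize that the conjecture itself is obtained only conditionally. We cannot decide whether it holds for $\a=\sqrt2$, and Theorem \ref{th1.3} adds nothing new when all $\theta_k$ vanish.

\smallskip

Section \ref{sec2} collects the lemmas, and the three theorems are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. In each case a Riesz product argument reduces the problem to finding many independent frequencies. For Theorem \ref{th1.2} we show that a shortage of such frequencies would put too many radicals into a space of small dimension. For Theorem \ref{th1.3} we turn many relations among the numbers $k^\a$ into many zeros of a single analytic function.

\bigskip

\textbf{Notation.} The relations $F\ll G$ and $G\gg F$ both mean that $|F|\leq CG$ for a constant $C$, and subscripts list parameters on which $C$ may depend. If $F\ll G$ and $G\ll F$, we write $F\asymp G$. The letters $p,q$ denote primes, and $\|f\|=\sup_{x\in\R}|f(x)|$. Linear independence and dimension are always over $\Q$. A finite set of reals $\{\lambda_k\}$ is \emph{dissociated} if $\sum_k\nu_k\lambda_k=0$ with $\nu_k\in\{0,\pm1\}$ implies that all $\nu_k$ vanish.

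\section{Auxiliary results}\label{sec2}

\begin{lem}\label{lem2.1}
Let $\{c_k\}$ obey \eqref{1.3}, and let $u_k,w_k\geq0$ satisfy $\sum_{k\leq n}w_k\leq\sum_{k\leq n}u_k$ for all $n$. Then $\sum_{k\leq N}c_kw_k\leq A\sum_{k\leq N}c_ku_k$ for all $N$.
\end{lem}

\begin{proof}
The sequence $c_k^*=\sup_{n\geq k}c_n$ is nonincreasing, and $c_k\leq c_k^*\leq Ac_k$. By Abel's summation, $\sum_{k\leq N}c_k^*w_k\leq\sum_{k\leq N}c_k^*u_k$.
\end{proof}

The next lemma is a form of the Riesz product argument of Drury \cite{Dr} and M\'ela \cite{Mel}. We include a proof.

\begin{lem}\label{lem2.2}
Let $f(x)=\sum_{k=1}^Nc_k\sin(\lambda_kx+\theta_k)$, where $c_k\geq0$ and the $\lambda_k$ are distinct positive numbers. Let $E\subseteq\{1,\ldots,N\}$ be such that $\{\lambda_k\}_{k\in E}$ is dissociated. Then for any $H\in\N$
$$\sum_{k\in E}c_k\leq4H\left(\|f\|+2^{-H}\sum_{k=1}^Nc_k\right).$$
\end{lem}

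\begin{proof}
Put $S=\sum_{k\leq N}c_k$ and $\phi_k=\theta_k-\pi/2$, so that $f(x)=\sum_kc_k\cos(\lambda_kx+\phi_k)$. Let $\mathbb M$ denote the mean value over $x\in\R$. For $-1\leq t\leq1$ consider
$$R_t(x)=\prod_{k\in E}\bigl(1+t\cos(\lambda_kx+\phi_k)\bigr)=\sum_{\nu\in\{0,\pm1\}^E}(t/2)^{|\nu|}e^{i\nu\cdot\phi}e^{i(\nu\cdot\lambda)x},$$
where $|\nu|=\sum_k|\nu_k|$. We have $R_t\geq0$, and $\mathbb MR_t=1$ by dissociativity. Hence the Fourier coefficients of $R_t$ are at most $1$ in modulus. Applying this to the product with $t=1$ and all phases zero, we get
\begin{equation}\label{2.1}
\sum_{\nu:\ \nu\cdot\lambda=y}2^{-|\nu|}\leq1,\qquad y\in\R.
\end{equation}

Write $\mathbb M(fR_t)=\sum_jb_jt^j$. This polynomial is bounded by $\|f\|$ on $[-1,1]$, and $b_1=\frac12\sum_{k\in E}c_k$. Also $\sum_j|b_j|\leq S$, by \eqref{2.1} with $y=\pm\lambda_k$. Therefore
$$\left|\sum_{j\leq H}b_jt^j\right|\leq\|f\|+2^{-H}S,\qquad -\tfrac12\leq t\leq\tfrac12.$$
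Bernstein's inequality at the midpoint of this interval gives $b_1\leq2H(\|f\|+2^{-H}S)$, which is the claim.
\end{proof}

We use the theorem of Besicovitch \cite{Bes} in the following form.

\begin{lem}\label{lem2.3}
Let $p_1,\ldots,p_n$ be distinct primes, and let $(e_1,\ldots,e_n)$ run over a set of vectors in $\Q^n$ which are pairwise incongruent modulo $\Z^n$. Then the positive real numbers $p_1^{e_1}\cdots p_n^{e_n}$ are linearly independent.
\end{lem}

The last lemma is modelled on the bound of Borwein, Erd\'elyi and K\'os \cite{BEK} for the order of vanishing at $1$ of a polynomial with coefficients $0,\pm1$.

\begin{lem}\label{lem2.4}
Let $\a>0$, $\a\notin\N$, $M\geq2$ and $L\geq1$. Let $0\leq\xi_1<\ldots<\xi_L\leq1$ satisfy $\xi_{l+1}-\xi_l\geq M^{-2}$, and let $2^{-\a}\leq|b_l|\leq1$. Then the function
$$G(w)=\sum_{l=1}^Lb_l(1+\xi_lw)^\a$$
has at most $C(\a)M$ zeros in the disc $|w|\leq1/10$.
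\end{lem}

\begin{proof}
For $|w|<1$ we have
$$G(w)=\sum_{j\geq0}\binom\a j\mu_jw^j,\qquad\mu_j=\sum_lb_l\xi_l^j.$$
We first find a moment $\mu_j$ which is not too small. Put $r=\lceil2^{(\a+2)/4}M\rceil$ and
$$P(y)=r^{-2}\sum_{|h|<r}(r-|h|)T_{|h|}(1-2y),$$
where $T_h$ are the Chebyshev polynomials. By Fej\'er's identity,
$$P(\sin^2\phi)=\left(\frac{\sin r\phi}{r\sin\phi}\right)^2.$$
Thus $P(0)=1$, and $0\leq P(y)\leq(r^2y)^{-1}$ for $0<y\leq1$. The polynomial $R(\xi)=P(\xi-\xi_1)^2$ therefore satisfies
$$\left|\sum_lb_lR(\xi_l)\right|\geq2^{-\a}-\sum_{l\geq2}\frac{M^4}{r^4(l-1)^2}\geq2^{-\a-1}.$$
Since $|T_h(z)|\leq(2|z|+1)^h$, we have $|R(\xi)|\leq121^r$ for complex $|\xi|\leq1$, so the same bound holds for the coefficients of $R$. As $\deg R<2r$, there is $j<2r$ with
$$|\mu_j|\geq2^{-\a-1}(2r)^{-1}121^{-r}.$$
Because $\a$ is not an integer, $\left|\binom\a j\right|\gg_\a(j+1)^{-\a-1}$. Cauchy's inequality now gives
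\begin{equation}\label{2.2}
\max_{|w|\leq1/10}|G(w)|\geq10^{-j}\left|\binom\a j\mu_j\right|\geq e^{-C'(\a)M}.
\end{equation}

On the other hand, $|G|\leq2^\a L\leq2^{\a+1}M^2$ in the unit disc. Suppose that $G$ has $s$ zeros in the disc $|w|\leq1/10$. Each of the corresponding Blaschke factors has modulus less than $1/4$ there, so the left side of \eqref{2.2} is at most $2^{\a+1}M^24^{-s}$. Hence $s\ll_\a M$.
\end{proof}

\section{Proof of Theorem \ref{th1.1}}\label{sec3}

Call $\a$ \emph{admissible} if there is a set $E\subseteq\N$ of positive lower density such that $1\in E$ and the numbers $k^\a$, $k\in E$, are linearly independent. Let $\cE$ be the set of positive noninteger $\a$ which are not admissible.

Let $\a>0$ be admissible. The sufficiency of $\sum_kc_k<\infty$ is clear. Conversely, if \eqref{1.2} converges uniformly, then its partial sums are bounded by some number $B$. Choose $\delta>0$ such that $\#(E\cap[1,n])\geq\delta n$ for all $n\in\N$, and put $S=\sum_{k\leq N}c_k$. By Lemmas \ref{lem2.1} and \ref{lem2.2},
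$$\delta S\leq A\sum_{k\in E,\,k\leq N}c_k\leq4AH(B+2^{-H}S).$$
Fix $H$ with $4AH2^{-H}\leq\delta/2$. Then $S\leq8AHB/\delta$ for all $N$, and so $\sum_kc_k<\infty$.

It remains to describe $\cE$. A noninteger rational $\a$ is admissible, since by Lemma \ref{lem2.3} one can take for $E$ the square-free numbers, as in \cite{Gab}. If $\a\in\cE$, then $E=\N$ is not suitable, so $\a$ is a zero of a function $\sum_{k\leq N}a_kk^s$ with integer $a_k$ not all zero. There are countably many such functions, and each of them is entire and not identically zero. Hence $\cE$ is countable.

Now assume Schanuel's conjecture: if $z_1,\ldots,z_n$ are linearly independent complex numbers, then $\Q(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})$ has transcendence degree at least $n$. Let $\a$ be irrational, let $p_1,\ldots,p_n$ be the first $n$ primes, and let $V$ be the $\Q$-span of the numbers $\ell_i=\log p_i$. By the conjecture, the $\ell_i$ are algebraically independent.

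We claim that $\dim(V\cap\a V)\leq1$. Otherwise there are linearly independent $u_1,u_2\in V$ such that $w_1=\a u_1$ and $w_2=\a u_2$ lie in $V$. Then $u_1w_2=u_2w_1$ in the polynomial ring $\Q[\ell_1,\ldots,\ell_n]$. By unique factorization, $w_1$ is a rational multiple of $u_1$, which is impossible.

Thus at least $2n-1$ of the numbers $\ell_i,\a\ell_i$ are linearly independent. By the conjecture, the field generated by $\a$, the $\ell_i$ and the $p_i^\a$ has transcendence degree at least $2n-1$. So $\Q(p_1^\a,\ldots,p_n^\a)$ has transcendence degree at least $n-2$. Since $n$ is arbitrary, there are at most two primes $p$ for which $p^\a$ is algebraic over $\Q(q^\a:q<p)$. The $\a$-th powers of all other primes are algebraically independent, and we can take for $E$ the positive integers composed of these other primes. Hence $\cE=\varnothing$, and the proof is complete.

\section{Proof of Theorem \ref{th1.2}}\label{sec4}

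Unless otherwise stated, the constants in this section are absolute.

\subsection{A construction of independent frequencies}

For $t\geq0$ let $\cP_t$ be the set of primes in $(2^t,2^{t+1}]$, and put $n_t=\#\cP_t\asymp2^t/(t+1)$. Fix $\g>0$ and put $E_{-1}=\{1\}$. Given $E_{t-1}$, choose a set $\cQ_t\subseteq\cP_t$, maximal under inclusion, such that the numbers $k^\g$ with $k$ in
$$E_t=E_{t-1}\cup\bigcup_{q\in\cQ_t}qE_{t-1}$$
are linearly independent. Such a set exists, because the empty set has this property. The union $E(\g)=\bigcup_tE_t$ consists of the products having at most one factor from each $\cQ_t$, and the numbers $k^\g$, $k\in E(\g)$, are linearly independent. Put
$$d_t(\g)=\#\cQ_t,\qquad D_i(\g)=\sum_{t\leq i}d_t(\g),\qquad\sigma_t(\g)=\sum_{q\in\cQ_t}\frac1q.$$
For an integer $v\geq2$, let $\Delta_i(\g,v)$ be the dimension of the span of the numbers
\begin{equation}\label{4.1}
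\prod_{p\leq2^{i+1}}p^{\g a_p},\qquad a_p\in\{0,1,\ldots,v-1\}.
\end{equation}
The following lemma, a Hilbert function estimate, shows that this dimension is small when few primes have been selected.

\begin{lem}\label{lem4.1}
Let $n=n_0+\ldots+n_i$ and $D=D_i(\g)$. Then
$$\log\Delta_i(\g,v)\leq D\log v+C_0n^{3/4}D^{1/4}.$$
\end{lem}

\begin{proof}
Let $z$ be the vector of the numbers $q^\g$, $q\in\cQ_0\cup\ldots\cup\cQ_i$. Its coordinates fall into $i+1$ groups of sizes $d_t=d_t(\g)$. We claim that for each $p\leq2^{i+1}$
$$p^\g=B_p(z)/A_p(z),\qquad A_p(z)\neq0,$$
where $A_p$ and $B_p$ are polynomials over $\Q$ of total degree at most $1$ in each group of variables. This is trivial if $p\in\cQ_t$. If $p\in\cP_t\setminus\cQ_t$, then by maximality there is a nontrivial rational relation
$$p^\g\sum_{k\in E_{t-1}}a_kk^\g=\sum_{k\in E_t}b_kk^\g.$$
The sum on the left is nonzero, since otherwise all $a_k$ and all $b_k$ would vanish. This proves the claim.

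Multiply the numbers \eqref{4.1} by $\prod_pA_p(z)^{v-1}$. They become the values at $z$ of the polynomials $\prod_pB_p^{a_p}A_p^{v-1-a_p}$, which have degree at most $vn$ in each group. Counting monomials, we get
$$\Delta_i(\g,v)\leq\prod_{t\leq i}\binom{vn+d_t}{d_t}\leq v^D\prod_{t\leq i,\ d_t>0}\left(\frac{2en}{d_t}\right)^{d_t}.$$
Finally, $d_t\log(2en/d_t)\leq5\sqrt{nd_t}\leq5n^{1/2}D^{1/4}n_t^{1/4}$, and $\sum_{t\leq i}n_t^{1/4}\ll n^{1/4}$.
\end{proof}

\begin{lem}\label{lem4.2}
Let $i$ be large enough and $y=2^{i+1}$. Then
$$\sum_{k\in E_i,\ k\leq y^3}\frac1k\gg\exp\left(\sum_{t\leq i}\sigma_t(\g)\right).$$
\end{lem}

\begin{proof}
Since $\sigma_t\ll1/(t+1)$, we have
$$Z:=\sum_{k\in E_i}\frac1k=\prod_{t\leq i}(1+\sigma_t)\gg\exp\left(\sum_{t\leq i}\sigma_t\right).$$
The set $E_i$ consists of square-free numbers and is closed under taking divisors. Hence
$$\sum_{k\in E_i}\frac{\log k}k\leq Z\sum_{p\leq y}\frac{\log p}p=Z(\log y+O(1)),$$
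and so the terms with $k>y^3$ contribute at most $Z/2$ to $Z$.
\end{proof}

\subsection{Proof of the first assertion of Theorem \ref{th1.2}}

The main step is the following.

\begin{prop}\label{prop4.3}
Let $J$ be a large enough integer and $v=\lceil e^{(C_0+1)J}\rceil$. Let $\g_0,\ldots,\g_J>0$ be such that the differences $r_j=\g_j-\g_0$ are rational and
\begin{equation}\label{4.2}
a_1r_1+\ldots+a_Jr_J\notin\Z
\end{equation}
for all nonzero $(a_1,\ldots,a_J)\in\Z^J$ with $\max_j|a_j|<v$. Then for all large $N$
$$\max_{1\leq j\leq J}\#\bigl(E(\g_j)\cap[1,N]\bigr)\gg N(\log N)^{-C_2/J}.$$
\end{prop}

\begin{proof}
We first show that, on average over $j$, almost all primes are selected. Fix $i\geq0$, put $n=n_0+\ldots+n_i$, and consider the $v^{Jn}$ numbers
$$\prod_{p\leq2^{i+1}}p^{a_{1,p}r_1+\ldots+a_{J,p}r_J},\qquad a_{j,p}\in\{0,1,\ldots,v-1\}.$$
They are linearly independent by \eqref{4.2} and Lemma \ref{lem2.3}. After multiplication by $\prod_pp^{J(v-1)\g_0}$ they take the form
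$$\prod_pp^{\g_0a_{0,p}}\cdot\prod_{j=1}^J\prod_pp^{\g_ja_{j,p}},\qquad a_{0,p}=J(v-1)-\sum_{j=1}^Ja_{j,p}.$$
The first factor takes at most $(Jv)^n$ values. Therefore
$$v^{Jn}\leq(Jv)^n\prod_{j=1}^J\Delta_i(\g_j,v).$$
By Lemma \ref{lem4.1} and the choice of $v$,
$$\sum_{j=1}^J\bigl(n-D_i(\g_j)\bigr)\leq n\left(1+\frac{\log J+C_0J}{\log v}\right)\leq2n.$$
Put $\delta_{j,t}=1-d_t(\g_j)/n_t\geq0$. Since $\delta_{j,i}n_i\leq n-D_i(\g_j)$ and $n\ll n_i$, we obtain
\begin{equation}\label{4.3}
\sum_{j=1}^J\delta_{j,t}\leq C_1,\qquad t\geq0.
\end{equation}

Now let $N$ be large and $L=\lfloor\log_2N\rfloor$. By \eqref{4.3}, there is $j$ with
\begin{equation}\label{4.4}
\frac1L\sum_{t\leq L}\delta_{j,t}+\frac1{\log L}\sum_{t\leq L}\frac{\delta_{j,t}}{t+1}\leq\frac{3C_1}J.
\end{equation}
From now on $\cQ_t$, $E_t$ and $\sigma_t$ refer to $\g=\g_j$. Take $i=\lfloor L/30\rfloor-1$. By Mertens' theorem and \eqref{4.4},
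$$\sum_{t\leq i}\sigma_t\geq\sum_{p\leq2^{i+1}}\frac1p-\sum_{t\leq i}\delta_{j,t}n_t2^{-t}\geq\left(1-\frac{C_2}J\right)\log L-O(1).$$
Hence Lemma \ref{lem4.2} gives
\begin{equation}\label{4.5}
\sum_{k\in E_i,\ k\leq2^{L/10}}\frac1k\gg L^{1-C_2/J}.
\end{equation}

We complete each $k$ in this sum by two large primes. Call an index $t\leq L$ \emph{rich} if $\delta_{j,t}\leq1/2$. If $J\geq600C_1$, then by \eqref{4.4} at most $L/100$ indices are not rich. Put $T=\lfloor\log_2(N/k)\rfloor-2$, so that $0.9L-3\leq T\leq L$. For $t\in[0.2L,0.3L]$ we have $T-t\in[0.6L-3,0.8L]$. Thus there are at least $L/20$ such $t$ for which both $t$ and $T-t$ are rich. For these $t$, and for any $q\in\cQ_t$ and $q'\in\cQ_{T-t}$, the number $kqq'$ lies in $E(\g_j)$ and does not exceed $2^{T+2}k\leq N$. In this way $k$ produces
$$\gg L\cdot\frac{2^T}{L^2}\gg\frac N{kL}$$
elements of $E(\g_j)\cap[1,N]$. Different triples $(k,q,q')$ give different elements, and the claim follows from \eqref{4.5}.
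\end{proof}

We turn to the theorem, where we may suppose that $\e\leq1$. Fix a large $J$ with $C_2/J\leq\e/2$, let $v$ be as above, and put $K(\e)=(2v)^{J+1}$. Assume that the exponents $\a\in\beta+\Q$ for which \eqref{1.2} converges uniformly occupy more than $K(\e)$ classes modulo $1$. Then we can choose $\g_0,\ldots,\g_J$ among them so that \eqref{4.2} holds. Indeed, once $\g_0,\ldots,\g_{j-1}$ are chosen, the conditions in which $a_j$ is the last nonzero coefficient exclude at most $v(2v)^j\leq K(\e)$ classes for $\g_j$.

In the rest of this subsection the constants may depend on $\e$ and on the chosen series. Let $u_k$ be the number of $j\in\{1,\ldots,J\}$ with $k\in E(\g_j)$. By Proposition \ref{prop4.3}, and since $u_1=J$,
$$\sum_{k\leq n}u_k\gg n(\log2n)^{-\e/2}\gg\sum_{k\leq n}(\log2k)^{-\e/2},\qquad n\geq1.$$
Put $W(N)=\sum_{k\leq N}c_k(\log2k)^{-\e/2}$. The partial sums of the $J$ series are uniformly bounded. We apply Lemma \ref{lem2.1}, and then Lemma \ref{lem2.2} to each of these series. For large $N$ this gives
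$$W(N)\ll\sum_{k\leq N}c_ku_k\ll H\left(1+2^{-H}\sum_{k\leq N}c_k\right)\leq H+H2^{-H}(\log2N)^{1/2}W(N).$$
With $H=\lceil\log_2\log2N\rceil$ the last term is $o(W(N))$, so $W(N)\ll\log\log N$. Splitting the range of $k$ at the points $\exp(2^s)$, we find that
$$\sum_kc_k(\log2k)^{-\e}\ll1+\sum_{s\geq1}s2^{-s\e/2}<\infty.$$
This contradicts the hypothesis and proves part (a).

\subsection{Proof of the second assertion of Theorem \ref{th1.2}}

Let $r=\sum_j\tau_j\a_j\in\Q\setminus\Z$, where $\tau_j=\pm1$. Fix $i\geq0$ and put $n=n_0+\ldots+n_i$. By Lemma \ref{lem2.3}, the $2^n$ numbers $\prod_{p\leq2^{i+1}}p^{ra_p}$ with $a_p\in\{0,1\}$ are linearly independent. After multiplication by $\prod_{j:\,\tau_j=-1}\prod_pp^{\a_j}$ they become
$$\prod_{j:\,\tau_j=1}\ \prod_pp^{\a_ja_p}\cdot\prod_{j:\,\tau_j=-1}\ \prod_pp^{\a_j(1-a_p)}.$$
Hence $2^n\leq\prod_j\Delta_i(\a_j,2)$, and Lemma \ref{lem4.1} yields
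$$\sum_jD_i(\a_j)\gg_mn\gg\frac{2^i}{i+1},\qquad i\geq0.$$
Consequently, for $i\geq2$,
$$\sum_j\sum_{t\leq i}\sigma_t(\a_j)\geq\sum_j\sum_{t\leq i}d_t(\a_j)2^{-t-1}\geq\sum_j\sum_{t\leq i}D_t(\a_j)2^{-t-2}\gg_m\log i.$$
So there are $\eta=\eta(m)\in(0,1)$ and an index $j$ such that $\sum_{t\leq i}\sigma_t(\a_j)\geq2\eta\log i$ for infinitely many $i$.

Take a large such $i$, and put $N=2^{3(i+1)}$ and $c_k=k^{-1}(\log2k)^{-\eta}$. By Lemma \ref{lem4.2},
$$\sum_{k\in E(\a_j),\ k\leq N}c_k\gg i^\eta,\qquad\text{while}\qquad\sum_{k\leq N}c_k\ll i.$$
Lemma \ref{lem2.2} with $H=\lceil2\log_2i\rceil$ shows that the $N$-th partial sum of \eqref{1.2} with $\a=\a_j$ has norm $\gg i^\eta/\log i$. Thus the partial sums are not uniformly bounded, and Theorem \ref{th1.2} is proved.

\section{Proof of Theorem \ref{th1.3}}\label{sec5}

In this section the constants may depend on $\a$.

\begin{prop}\label{prop5.1}
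Let $\a>0$, $\a\notin\N$, and $N\geq2$. Then the set $\{1^\a,\ldots,N^\a\}$ has a dissociated subset of size $\gg N^{2/3}/\log N$.
\end{prop}

\begin{proof}
We may assume that $N$ is large. Let $M$ be a large integer to be chosen below. Let $\mathcal F$ be the set of coprime pairs $(a,b)$ with $1\leq a\leq b$ and $M/2<b\leq M$. Then $L:=\#\mathcal F\asymp M^2$, and any two of the fractions $a/b$ differ by at least $M^{-2}$.

Put $s=\lfloor C(\a)M\rfloor+1$, with $C(\a)$ from Lemma \ref{lem2.4}. There are $\asymp X^2$ coprime pairs $(u,v)$ with $1\leq u\leq v/10$ and $v\leq X$ when $X$ is large. So we can fix a set $\mathcal W$ of $s$ such pairs with $v\leq C_3\sqrt M$, where $C_3=C_3(\a)$. Now take $M=\lfloor(N/(2C_3))^{2/3}\rfloor$. Then
\begin{equation}\label{5.1}
1\leq au+bv\leq2C_3M^{3/2}\leq N,\qquad(a,b)\in\mathcal F,\quad(u,v)\in\mathcal W.
\end{equation}

To each subset $I\subseteq\mathcal F$ we attach the $s$ numbers
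$$\Sigma_I(u,v)=\sum_{(a,b)\in I}(au+bv)^\a,\qquad(u,v)\in\mathcal W.$$
They determine $I$. Indeed, if $I\neq I'$, then $\Sigma_I(u,v)-\Sigma_{I'}(u,v)=(Mv)^\a G(u/v)$, where
$$G(w)=\sum_{(a,b)\in I\triangle I'}\pm\left(\frac bM\right)^\a\left(1+\frac abw\right)^\a.$$
By Lemma \ref{lem2.4}, the function $G$ cannot vanish at all the $s$ points $u/v$.

Let $\Lambda$ be a maximal dissociated subset of $\{1^\a,\ldots,N^\a\}$, and put $d=\#\Lambda$. By maximality, every $k^\a$ with $k\leq N$ is a combination of the elements of $\Lambda$ with coefficients $0,\pm1$. By \eqref{5.1}, every $\Sigma_I(u,v)$ is then a combination of them with integer coefficients in $[-L,L]$, so it takes one of at most $(2L+1)^d$ values. It follows that
$$2^L\leq(2L+1)^{ds}.$$
Hence $d\gg L/(s\log L)\gg M/\log M\gg N^{2/3}/\log N$.
\end{proof}

Let $\{c_k\}$ obey \eqref{1.3}, fix $l\geq1$, and put
$$f_{l,N}(x)=\sum_{k=l}^Nc_k\sin(k^\a x+\theta_k).$$
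If $N$ is large in terms of $l$ and $\a$, then by Proposition \ref{prop5.1} the set $\{l^\a,\ldots,N^\a\}$ also has a dissociated subset of size $\gg N^{2/3}/\log N$. For $k\leq N$ we have $c_N/A\leq c_k\leq Ac_1$. Therefore Lemma \ref{lem2.2} with $H=\lceil2\log_2N\rceil$ gives
\begin{equation}\label{5.2}
\frac{c_NN^{2/3}}{\log^2N}\ll_{\a,A}\|f_{l,N}\|+\frac{c_1}N.
\end{equation}

Taking $l=1$ and all $c_k$ equal to $1$, we get \eqref{1.4} for large $N$. For the remaining $N$ it is enough to note that the sum in \eqref{1.4} has mean square $N/2$.

Finally, suppose that \eqref{1.2} converges uniformly on $\R$. Given $\e>0$, choose $l$ such that $\|f_{l,N}\|<\e$ for all $N\geq l$. By \eqref{5.2},
$$\limsup_{N\to\infty}\frac{c_NN^{2/3}}{\log^2N}\ll_{\a,A}\e.$$
Since $\e$ is arbitrary, Theorem \ref{th1.3} follows.

\begin{thebibliography}{99}

\bibitem{BKW} M. Bays, J. Kirby, A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. London Math. Soc. 42 (2010), 917--922.

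\bibitem{BBB} V. Bergelson, M. Boshernitzan, J. Bourgain, \emph{Some results on non-linear recurrence}, J. Anal. Math. 62 (1994), 29--46.

\bibitem{Bes} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. 15 (1940), 3--6.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. (3) 79 (1999), 22--46.

\bibitem{CJ} T. W. Chaundy, A. E. Jolliffe, \emph{The uniform convergence of a certain class of trigonometrical series}, Proc. London Math. Soc. (2) 15 (1916), 214--216.

\bibitem{Dr} S. W. Drury, \emph{Sur les ensembles de Sidon}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 162--163.

\bibitem{Gab} M. R. Gabdullin, \emph{Trigonometric series with noninteger harmonics}, arXiv:2102.05698.

\bibitem{Har} J. Harrison, \emph{Additive relations in irrational powers}, arXiv:2512.04081.

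\bibitem{JW} R. L. Jones, M. Wierdl, \emph{Convergence and divergence of ergodic averages}, Ergodic Theory Dynam. Systems 14 (1994), 515--535.

\bibitem{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Mel} J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee}, Studia Math. 72 (1982), 131--149.

\bibitem{Mon} S. Mondal, \emph{Grid method for divergence of averages}, arXiv:2207.09032.

\bibitem{Og} K. Oganesyan, \emph{Uniform convergence criterion for non-harmonic sine series}, arXiv:2011.14161.

\end{thebibliography}

\end{document}
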